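\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Comp}{\mathbb{C}}
\newcommand{\g}{\mathbb{G}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{The Day-Dixmier Property beyond Quantum Groups of Kac Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brannan and Youn conjectured that an amenable locally compact quantum group with the Day-Dixmier property must be of Kac type, and proved this for compact quantum groups whose duals have subexponential growth. We disprove the conjecture, both for compact and for discrete quantum groups, using a fiber functor on a tensor category attached to a regular tree. We also show what remains true without a growth assumption: a compact quantum group is of Kac type if and only if its completely bounded similarity degree is less than $3$. Our compact examples have degree exactly $3$. Finally, we give a necessary and sufficient condition for the Day-Dixmier property in the compact case, and deduce that it fails for all non-Kac free orthogonal and free unitary quantum groups.
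\end{abstract}

\maketitle

\section{Introduction}

Day \cite{Da50} and Dixmier \cite{Di50} proved that the uniformly bounded Hilbert space representations of an amenable locally compact group can be unitarized. By work of Pisier \cite{Pi98} and Spronk \cite{Sp02}, amenability is equivalent to the quantitative form of this statement in which the similarity $T$ satisfies $\|T\|\|T^{-1}\|\le\|\pi\|^2$. For a locally compact quantum group $\g$, the place of uniformly bounded representations is taken by the completely bounded representations of the convolution algebra $L^1(\g)$, and Brannan and Youn introduced the following notion.

\begin{definition}[\cite{BY19}]
$\g$ has the Day-Dixmier property if each completely contractive homomorphism $\pi:L^1(\g)\to B(H)$ is a $*$-representation, and each completely bounded one is similar to a $*$-representation.
\end{definition}

The property is known for duals of SIN groups \cite{BS10}, for compact quantum groups of Kac type \cite{BDS13}, and for amenable discrete quantum groups of Kac type \cite{BY19}. In the other direction, the main theorem of \cite{BY19} says that a compact quantum group with the Day-Dixmier property is of Kac type, provided that its dual has subexponential growth. Its authors conjectured a positive answer to the following question.

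\begin{question}\label{Q1}
Must an amenable locally compact quantum group with the Day-Dixmier property be of Kac type?
\end{question}

The closest later work is by Khosravi and Youn \cite{KY26}. They show that non-degenerate contractive representations of compact and discrete quantum groups are unitary. They also construct non-unitarizable representations of a compact $\g$ whenever $\log(\|Q_\alpha\|\|Q_\alpha^{-1}\|)/\log(1+n_\alpha)$ is unbounded on $\Irr(\g)$. This covers the case of subexponential growth and the non-Kac $U_F^+$ with $F\in GL_2(\Comp)$.

The first aim of this paper is to answer Question \ref{Q1}. The answer is negative.

\begin{theorem}\label{thm:A}
For each integer $p\ge2$ there is a co-amenable compact matrix quantum group $\g_p$, not of Kac type, which has the Day-Dixmier property with similarity degree $d_{cb}(L^1(\g_p))=3$. Its dual $\widehat{\g}_p$ is an amenable discrete quantum group, not of Kac type, which also has the Day-Dixmier property.
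\end{theorem}

So the growth assumption in \cite[Theorem 3.1]{BY19} cannot simply be deleted. The second aim is to find what holds in its absence. Write $n_v$ and $d_v$ for the classical and the quantum dimension of a representation $v$, and put
\[
g(v)=\liminf_{m\to\infty}\ \max\{n_\alpha:\alpha\in\Irr(\g),\ u^\alpha\le v^{\otimes m}\}^{1/m}\le n_v .
\]

\begin{theorem}\label{thm:B}
Let $\g$ be a compact quantum group with the Day-Dixmier property, and let $\gamma=d_{cb}(L^1(\g))$. If $\g$ is of Kac type then $\gamma\le2$. Otherwise $\gamma\ge3$, and
\[
d_v\le n_v\,g(v)^{\gamma-2}\le n_v^{\gamma-1}
\]
for every finite dimensional unitary representation $v$.
\end{theorem}

Subexponential growth forces $g\equiv1$, so this contains \cite[Theorem 3.1]{BY19}. The estimate behind that theorem was $d_\alpha\le K^2n_\alpha^{4\gamma+1}$. The quantum groups $\g_p$ show that the threshold $3$ is optimal, as is the exponent $\gamma-1$ when $\gamma=3$.

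We also characterize the Day-Dixmier property for compact quantum groups by the finiteness of a numerical invariant (Theorem \ref{thm:kappa}). With this criterion we prove that $O_F^+$ and $U_F^+$ fail the property for \emph{every} non-Kac $F$ (Theorem \ref{thm:free}).

The examples are built from the tensor categories that Arano and Vaes \cite{AV16} attach to totally disconnected groups. Vaes and Valvekens \cite{VV19} obtained fiber functors of Kac type on such categories from lattices. We use instead a projective representation of a lamplighter group which fixes an end of a tree.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:without} contains the criterion, the dimension inequality and the free quantum groups. The examples are constructed in Section \ref{sec:with}. Appendix \ref{app} proves the statements on the degrees $2$ and $3$, which completes the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

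\section{Preliminaries}\label{sec:prelim}

\subsection{Compact quantum groups}

Our reference is \cite{NT13}. Let $\g$ be a compact quantum group with reduced C$^*$-algebra $C(\g)$, Hopf $*$-algebra $\Pol(\g)$ and Haar state $h$. Fix representatives $u^\alpha$ for the classes $\alpha\in\Irr(\g)$. For an operator $x$ on a representation space we often write $x$ for $1\otimes x$.

A finite dimensional unitary representation $U=[u_{ij}]\in C(\g)\otimes B(H_U)$ comes with a positive invertible operator $Q=Q_U$. These operators commute with intertwiners and satisfy $Q_{U\otimes W}=Q_U\otimes Q_W$. We have
\[
n_U:=\dim H_U\le d_U:=\Tr(Q)=\Tr(Q^{-1}),
\]
with equality exactly when $Q=1$. The quantum group is of Kac type when all $Q_U$ are trivial. In a basis where $Q=\mathrm{diag}(Q_i)$, the conjugate representation is the unitary
\[
\overline U=[(Q_i/Q_j)^{1/2}u_{ij}^*],\qquad Q_{\overline U}=\mathrm{diag}(Q_i^{-1}).
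\]
The modular group of $h$ satisfies $(\sigma_t\otimes\id)(U)=Q^{it}UQ^{it}$.

Two states on $B(H_U)$ will appear throughout:
\[
\varphi_U^{\pm}(x)=d_U^{-1}\Tr(Q^{\pm1}x).
\]
For irreducible $U$, the Schur orthogonality relations and the unitarity of $\overline U$ give
\begin{align}
(h\otimes\id)(U^*xU)&=\varphi^-(x)1,&(h\otimes\id)(UxU^*)&=\varphi^+(x)1,\label{eq:schur}\\
(\id\otimes\varphi^-)(U^*xU)&=\varphi^-(x)1,&(\id\otimes\varphi^+)(UxU^*)&=\varphi^+(x)1.\label{eq:inv}
\end{align}
For the spectral projections of $Q$ we clearly have
\begin{equation}\label{eq:tails}
\varphi^-(1_{Q\ge1})\le n_U/d_U,\qquad\varphi^+(1_{Q\le1})\le n_U/d_U.
\end{equation}
The vector $R_U=\sum_i\overline{e_i}\otimes Q_i^{-1/2}e_i$ is invariant under $\overline U\otimes U$. After normalization it induces $\varphi^+_{\overline U}$ on the first leg and $\varphi^-_U$ on the second.

Both dimensions are additive and multiplicative. Hence, for any $v$ and $m$,
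\begin{equation}\label{eq:power}
(d_v/n_v)^m\le\max\{d_\alpha/n_\alpha:u^\alpha\le v^{\otimes m}\}.
\end{equation}

\subsection{Representations and the similarity degree}

For a locally compact quantum group $\g$, completely bounded homomorphisms $\pi:L^1(\g)\to B(H)$ correspond to elements $V\in L^\infty(\g)\overline\otimes B(H)$ with $(\Delta\otimes\id)V=V_{13}V_{23}$. The correspondence is $\pi(\omega)=(\omega\otimes\id)V$, and $\|\pi\|_{cb}=\|V\|$; see \cite{BDS13}. We allow $\pi$ to be degenerate. The degree $d_{cb}(L^1(\g))$ is the infimum of those $\gamma$ for which there is a $K$ such that every $\pi\neq0$ is made completely contractive by a similarity $T$ with $\|T\|\|T^{-1}\|\le K\|\pi\|_{cb}^\gamma$.

Let $\lambda:L^1(\g)\to C_0^u(\widehat\g)$ be the universal Fourier transform. We write $\|\pi\|_*\in[0,\infty]$ for the completely bounded norm of the map
\[
\Phi:\lambda(\omega)\mapsto\pi(\omega).
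\]
If $T\pi(\cdot)T^{-1}$ is a $*$-representation, then $\|\pi\|_*\le\|T\|\|T^{-1}\|$. Conversely, a unital completely bounded homomorphism of a C$^*$-algebra is turned into a $*$-homomorphism by a similarity whose condition number equals its completely bounded norm \cite{Ha83,Pa84}. Applying this to the unitization of $\Phi$ gives a $T$ with $\|T\|\|T^{-1}\|\le1+2\|\pi\|_*$. Moreover, a contractive homomorphism between C$^*$-algebras is a $*$-homomorphism. This proves the following.

\begin{lemma}\label{lem:sim}
Suppose that $\|V\|\le C$ implies $\|\pi\|_*\le C^\gamma$ for all $C\ge1$. Then $\g$ has the Day-Dixmier property and $d_{cb}(L^1(\g))\le\gamma$.
\end{lemma}

When $\g$ is compact, $C_0^u(\widehat\g)$ is the $c_0$-sum of the algebras $B(H_\alpha)$, and $\lambda(\omega)_\alpha=(\omega\otimes\id)(u^\alpha)$. The functionals $h(a\,\cdot)$ with $a\in\Pol(\g)$ are dense in $L^1(\g)$, and $\lambda$ maps them onto the algebraic direct sum. We shall repeatedly use that, for positive invertible $A$,
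\[
\|A^{1/2}UA^{-1/2}\|\le C\iff U^*AU\le C^2A\iff UA^{-1}U^*\le C^2A^{-1}.
\]

\subsection{Co-amenability}

A compact quantum group is co-amenable if its counit $\epsilon$ is bounded on $C(\g)$. In that case $C(\g)=C^u(\g)$ and $\widehat\g$ is amenable \cite{BT03}. We need the Kesten criterion \cite[Theorem 6.1]{Ba99}: if $\g$ is generated by a self-conjugate representation $u$ with character $\chi_u$, then $\g$ is co-amenable if and only if $n_u$ lies in the spectrum of $\chi_u\in C(\g)$.

\section{Obstructions to the Day-Dixmier property for compact quantum groups}\label{sec:without}

In this section $\g$ is compact. We first show that the similarity problem comes down to comparing $\varphi^+_\alpha$ with $\varphi^-_\alpha$. The proof extends the averaging argument for the Kac case \cite[Theorem 6.2]{BDS13}, in which the two states coincide.

\begin{proposition}\label{prop:three}
Let $C\ge1$ and $c>0$. Assume that for all $\alpha\in\Irr(\g)$ and all positive $A\in B(H_\alpha)$,
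\begin{equation}\label{eq:hyp}
u^{\alpha*}Au^\alpha\le C^2A\quad\Longrightarrow\quad\varphi_\alpha^+(A)\le c^2\varphi_\alpha^-(A).
\end{equation}
Then $\|\pi\|_{cb}\le C$ implies $\|\pi\|_*\le cC^2$.
\end{proposition}

\begin{proof}
Fix a finite set $F\subseteq\Irr(\g)$ and let $K_\alpha=\Phi(e^\alpha_{11})H$. Define bounded maps
\[
J:\bigoplus_{\alpha\in F}H_\alpha\otimes K_\alpha\to H,\quad J(e_i\otimes k)=\Phi(e^\alpha_{i1})k,
\qquad
I\xi=\bigoplus_{\alpha\in F}\sum_je_j\otimes\Phi(e^\alpha_{1j})\xi .
\]
For $x$ supported in $F$ we have $\Phi(x)=J(x\otimes1)I$. Put $U=\bigoplus_{\alpha\in F}u^\alpha\otimes1$ and $e=JI$. Slicing with the functionals $h(a\,\cdot)$ shows that $VJ=JU$ and $eV=JUI$.

The first identity shows that $A=J^*J$ satisfies $U^*AU\le C^2A$. Let $A_\alpha$ be the diagonal blocks of $A$, and set
\[
B^\pm=\bigoplus_{\alpha\in F}1\otimes(\varphi^\pm_\alpha\otimes\id)(A_\alpha).
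\]
By Schur orthogonality, $B^-=(h\otimes\id)(U^*AU)$ and $B^+=(h\otimes\id)(UAU^*)$. We now make three estimates.
\begin{enumerate}
\item Since $A\le C^2UAU^*$, we have $A\le C^2B^+$.
\item Applying \eqref{eq:hyp} to the compressions of $A$ to the subspaces $H_\alpha\otimes k$ gives $B^+\le c^2B^-$.
\item We have $(h\otimes\id)\big(u^{\alpha*}_{ij}(1-e)V\big)=0$ for $\alpha\in F$. Thus the cross terms between $eV$ and $(1-e)V$ vanish under $h\otimes\id$, and
\[
I^*B^-I=(h\otimes\id)\big((eV)^*eV\big)\le(h\otimes\id)(V^*V)\le C^2 .
\]
\end{enumerate}
As $B^-$ commutes with $x\otimes1$, we obtain
\[
\|\Phi(x)\|\le cC\,\|(B^-)^{1/2}(x\otimes1)I\|\le cC\,\|x\|\,\|(B^-)^{1/2}I\|\le cC^2\|x\|.
\]
The same computation applies to matrices of elements $x$, and $F$ was arbitrary.
\end{proof}

Now define
\[
\kappa(\alpha)=\sup\big\{\varphi^+_\alpha(X)-\varphi_\alpha^-(X):X=X^*\in B(H_\alpha),\ u^{\alpha*}Xu^\alpha\le X+1\big\},
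\qquad\kappa(\g)=\sup_\alpha\kappa(\alpha).
\]

\begin{theorem}\label{thm:kappa}
A compact quantum group $\g$ has the Day-Dixmier property if and only if $\kappa(\g)<\infty$. In that case $d_{cb}(L^1(\g))\le\kappa(\g)+3$. Otherwise, for each $\varepsilon>0$ there is a non-degenerate $\pi$ with $\|\pi\|_{cb}\le1+\varepsilon$ which is not similar to a $*$-representation.
\end{theorem}

\begin{proof}
Suppose that $\kappa=\kappa(\g)<\infty$. Let $U=u^\alpha$, and let $A\neq0$ be positive with $U^*AU\le C^2A$. By \eqref{eq:schur}, $A\ge C^{-2}\varphi^-(A)>0$. Since the logarithm is operator monotone, $X=\log A$ satisfies $U^*XU\le X+2\log C$. Therefore
\[
\varphi^+(X)\le\varphi^-(X)+2\kappa\log C\qquad\text{and}\qquad X\le\varphi^+(X)+2\log C,
\]
where the second inequality comes from \eqref{eq:schur} and $X\le UXU^*+2\log C$. By Jensen's inequality,
\[
\varphi^+(A)\le\|A\|\le C^{2\kappa+2}e^{\varphi^-(X)}\le C^{2\kappa+2}\varphi^-(A).
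\]
So Proposition \ref{prop:three} applies with $c=C^{\kappa+1}$, and Lemma \ref{lem:sim} gives the claim.

Suppose next that $\kappa(\g)=\infty$. Choose self-adjoint $X_k\in B(H_{\alpha_k})$ with $u^{\alpha_k*}X_ku^{\alpha_k}\le X_k+1$, with smallest eigenvalue $0$, and with $\|X_k\|\to\infty$. Then $A_k=1+\varepsilon X_k$ satisfies $u^{\alpha_k*}A_ku^{\alpha_k}\le(1+\varepsilon)A_k$. Hence $V=\bigoplus_kA_k^{1/2}u^{\alpha_k}A_k^{-1/2}$ is non-degenerate of norm at most $1+\varepsilon$. On the other hand,
\[
\|\pi\|_*\ge\sup_{\|x\|\le1}\|A_k^{1/2}xA_k^{-1/2}\|=(1+\varepsilon\|X_k\|)^{1/2}\longrightarrow\infty .\qedhere
\]
\end{proof}

\subsection{The dimension inequality}

Conjugating $u^\alpha$ by powers of $Q_\alpha$ is the device used in \cite{BY19,KY26}. The next lemma amplifies any such conjugation by two finite rank perturbations on a multiplicity space.

\begin{lemma}\label{lem:lower}
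Let $U$ be irreducible with dimensions $n$ and $d\ge2n$. Let $D\in B(H_U)$ be positive and invertible, and put $s_-=\varphi^-(D^2)^{1/2}$ and $s_+=\varphi^+(D^{-2})^{1/2}$. If
\[
\|DUD^{-1}\|\le t\le d\,s_-s_+,
\]
then there is a non-degenerate finite dimensional $\pi$ with $\|\pi\|_{cb}\le2t$ and $\|\pi\|_*\ge t^2/(2s_-s_+)$.
\end{lemma}

\begin{proof}
Let $U$ and $D$ act on the first leg of $H_U\otimes\Comp^n\otimes\Comp^n$. Define maps $J_\pm$ from $\Comp^n$ to this space by
\[
J_-f=\sum_{j:\,Q_j<1}\Big(\frac{Q_j^{-1}}d\Big)^{1/2}e_j\otimes e_j\otimes f,\qquad
J_+f=\sum_{i:\,Q_i\ge1}\Big(\frac{Q_i}d\Big)^{1/2}e_i\otimes f\otimes e_i .
\]
Then $J_+^*J_-=0$. By \eqref{eq:inv},
\[
J_-^*U^*D^2UJ_-\le s_-^2,\qquad J_+^*UD^{-2}U^*J_+\le s_+^2.
\]
The nonzero entries of $J_+^*UJ_-$ are $d^{-1}(Q_i/Q_j)^{1/2}u_{ij}$ in position $(j,i)$. So it is a corner of $d^{-1}\overline U^*$, and $\|J_+^*UJ_-\|\le1/d$. Put
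\[
A_0=\big(D^{-2}+t^2s_-^{-2}J_-J_-^*\big)^{-1},\qquad A=A_0+t^2s_+^{-2}J_+J_+^* .
\]
We have $UD^{-2}U^*\le t^2D^{-2}$ and $UJ_-J_-^*U^*\le s_-^2D^{-2}$. Thus $UA_0^{-1}U^*\le2t^2A_0^{-1}$, that is, $U^*A_0U\le2t^2A_0$. Next,
\[
J_+^*UA_0^{-1}U^*J_+\le s_+^2+t^2s_-^{-2}d^{-2}\le2s_+^2,
\]
so that $U^*J_+J_+^*U\le2s_+^2A_0$. Altogether $U^*AU\le4t^2A$, and $V=A^{1/2}UA^{-1/2}$ has norm at most $2t$.

The corresponding map is $\Phi(x)=A^{1/2}xA^{-1/2}$. We have $\|A^{-1/2}J_+\|\le s_+/t$. Since $J_+^*J_-=0$, we also have $\|A^{1/2}J_-\|=\|A_0^{1/2}J_-\|\le s_-/t$. Hence, for every contraction $x\in M_n\otimes B(H_U)$,
\[
\|(1\otimes J_+)^*x(1\otimes J_-)\|\le s_-s_+t^{-2}\|\pi\|_* .
\]
Take for $x$ the flip on $\Comp^n\otimes H_U$. The operator on the left is then the rank one operator $|\zeta_-\rangle\langle\zeta_+|$, where
\[
\zeta_-=\sum_{Q_j<1}(Q_j^{-1}/d)^{1/2}e_j\otimes e_j,\qquad\zeta_+=\sum_{Q_i\ge1}(Q_i/d)^{1/2}e_i\otimes e_i .
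\]
By \eqref{eq:tails}, its norm is at least $1-n/d\ge1/2$.
\end{proof}

\begin{theorem}\label{thm:dim}
Let $\g$ be a compact quantum group with the Day-Dixmier property, and let $\gamma=\max\{2,d_{cb}(L^1(\g))\}$. Then $d_v\le n_v\,g(v)^{\gamma-2}$ for every finite dimensional unitary representation $v$.
\end{theorem}

\begin{proof}
Fix $\gamma'>\gamma$, and $K$ such that $\|\pi\|_*\le K\|\pi\|_{cb}^{\gamma'}$ for all $\pi$. Let $U$ be irreducible with $d\ge2n$, and take $D=Q^{1/2}$. The entries of $DUD^{-1}$ are the adjoints of the entries of $\overline U$, so $\|DUD^{-1}\|\le n$. Also $s_-^2=s_+^2=n/d$. Lemma \ref{lem:lower} applies with $t=n$ and gives $nd/2\le K(2n)^{\gamma'}$.

Thus there is a $K'$ with $d_\alpha/n_\alpha\le K'n_\alpha^{\gamma'-2}$ for all $\alpha$, the case $d_\alpha<2n_\alpha$ being trivial. Insert this in \eqref{eq:power}, take $m$-th roots, and let $m\to\infty$ and $\gamma'\to\gamma$.
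\end{proof}

\subsection{Free orthogonal and free unitary quantum groups}

For matrices of size at least $3$, these quantum groups can have $\log d_\alpha/\log(1+n_\alpha)$ bounded. Dimension estimates then say nothing, and we use Theorem \ref{thm:kappa} directly.

\begin{theorem}\label{thm:free}
Let $N\ge2$ and $F\in GL_N(\Comp)$. Let $\g$ be $U_F^+$, or $O_F^+$ with $F\overline F\in\mathbb R1$. Then $\g$ has the Day-Dixmier property if and only if it is of Kac type.
\end{theorem}

Only the non-Kac case needs proof. There the fundamental representation $u$ has $d_u=q+q^{-1}>N$ with $0<q<1$. Implied constants below depend only on $\g$.

Let $H^{[k]}$ be the space of the alternating product $u\otimes\overline u\otimes u\otimes\cdots$ with $k$ factors. The intertwiners between such products are spanned by Temperley-Lieb diagrams \cite{Ba96,Ba97}. Write $P_k$ for the Jones-Wenzl projection on $k$ consecutive factors, and $w_k$ for the irreducible representation on its range $H_k$. Its quantum dimension is $d_k=[k+1]_q$, which lies between $q^{-k}$ and $q^{-k}/(1-q^2)$. Its dimension is $n_k=[k+1]_{q'}$, where $N=q'+1/q'$ and $q<q'\le1$. So $n_k/d_k$ decays exponentially.

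We use two known facts, which depend only on the loop parameter $d_u$.

(a) For even $m$ and $k$, $w_m\otimes w_k$ is the sum of the $w_l$ with $l=m+k-2a$ and $0\le a\le\min(m,k)$. The isometric intertwiner $H_l\to H_m\otimes H_k$ is
\[
T=c\,(P_m\otimes P_k)(1_{m-a}\otimes r_a\otimes1_{k-a})P_l,
\]
where $r_a$ is the invariant unit vector in $H_a\otimes\overline{H_a}$. By the theta-net formula \cite{KL94},
\[
c^{-2}=\frac{[a]!\,[m-a]!\,[k-a]!\,[m+k-a+1]!}{[a+1]\,[m]!\,[k]!\,[l+1]!}.
\]
Since $[j]!$ is comparable to $q^{-j(j-1)/2}(1-q^2)^{-j}$, it follows that $c=O(1)$.

(b) $\|(P_{i+L}\otimes1_j)(1_i\otimes P_{L+j})-P_{i+L+j}\|=O(q^L)$, uniformly in $i$ and $j$ \cite[Lemma A.4]{VVe07}.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Fix $r\ge4$. Let $L$ be large and even, and put $m=rL$ and $U=w_m$. Cut the factors of $H^{[m]}$ into $r$ blocks of length $L$, numbered from the left. Let $y_i^+$ be the projection $1_{Q>1}$ of the $i$-th block, and set
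\[
y_i^-=1-y_i^+,\qquad x_i=P_my_i^+P_m\in B(H_m),\qquad\varepsilon_L=(n_L/d_L)^{1/2}+q^L.
\]
If the $i$-th block lies inside $k$ consecutive factors, then $P_k\le P_j\otimes P_L\otimes P_{j'}$ with $j+L+j'=k$, and $d_jd_Ld_{j'}/d_k=O(1)$. By \eqref{eq:tails},
\begin{equation}\label{eq:block}
\varphi^{\pm}_{w_k}(P_ky_i^{\mp}P_k)=O(\varepsilon_L^2).
\end{equation}

\emph{Step 1: one intertwiner.} Let $T$ be as in (a) and put $b=m-a$. We claim that
\begin{equation}\label{eq:in}
\|(y_i^-\otimes1)T\|=O(\varepsilon_L)\qquad\text{if }b\le(i-2)L .
\end{equation}
By (b) we may replace $P_m$ in the formula for $T$ by $(P_{b+L}\otimes1)(1_b\otimes P_a)$, at a cost $O(q^L)$. The factor $P_a$ is absorbed by $r_a$. The projection $y_i^-$ commutes with $P_{b+L}$ and $P_k$, since it acts on other tensor factors. What remains is bounded by $c\|(y_i^-\otimes1)r_a\|=c\,\varphi^+_{w_a}(P_ay_i^-P_a)^{1/2}$, and \eqref{eq:block} applies.

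\emph{Step 2: decomposition of $U$.} For even $k$, let $\mathcal H_k\subseteq L^2(\g)$ be the space of coefficients of $w_k$. Since $h$ is faithful, the C$^*$-algebra generated by all these coefficients acts faithfully on $\bigoplus_k\mathcal H_k$, and we work on this space. Identify $\mathcal H_k$ unitarily with $\overline{H_k}\otimes H_k$ by
\[
(1\otimes\langle\xi|)w_k(1\otimes|\eta\rangle)\longmapsto d_k^{-1/2}\,\overline{Q^{-1/2}\xi}\otimes\eta.
\]
Multiplying coefficients, we find that the component of $U$ from $\mathcal H_k\otimes H_m$ to $\mathcal H_l\otimes H_m$ is $E\otimes T^*$, up to the order of the legs. Here $T^*:H_m\otimes H_k\to H_l$, and $E:\overline{H_k}\to\overline{H_l}\otimes H_m$ is given by
\[
E\overline\xi=(d_k/d_l)^{1/2}\sum_s\overline{T^*(Q^{-1/2}e_s\otimes\xi)}\otimes e_s,
\]
with $(e_s)$ an orthonormal basis of $H_m$.

Let $j(\xi_1\otimes\dots\otimes\xi_m)=\overline{\xi_m}\otimes\dots\otimes\overline{\xi_1}$. This antiunitary identifies the conjugate of $w_m$ with $w_m$. Under this identification $E$ is the complex conjugate of
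\[
T'=(d_k/d_l)^{1/2}(1\otimes T^*)(R_U\otimes1):H_k\to H_m\otimes H_l .
\]
By Frobenius reciprocity $T'$ is an isometric intertwiner, and for it the roles of $a$ and $b$ are interchanged. Since $j$ reverses the blocks and inverts $Q$, we have $jy_i^+j\le y^-_{r+1-i}$. So \eqref{eq:in}, applied to $T'$, gives
\begin{equation}\label{eq:out}
\|(1\otimes y_i^+)E\|=O(\varepsilon_L)\qquad\text{if }b\ge(i+1)L .
\end{equation}

\emph{Step 3: conclusion.} The components $E\otimes T^*$ are partial isometries. Their initial projections $1\otimes TT^*$ are mutually orthogonal with sum $1$. Let $Z_i$ be the sum of those with $b<(i+1)L$. At most $m+1$ components start at a given $k$, and at most $m+1$ end at a given $l$. Hence \eqref{eq:out} and \eqref{eq:in} give, for $i\le r-3$,
\[
\|x_i^{1/2}U(1-Z_i)\|\le\delta,\qquad\|(1-x_{i+3})^{1/2}Z_i\|\le\delta,\qquad\delta=O\big((m+1)^{1/2}\varepsilon_L\big).
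\]
If $0\le x\le1$ and $Z$ is a projection with $\|x^{1/2}(1-Z)\|\le\delta$, then $x\le Z+3\delta$. Therefore
\[
U^*x_iU\le Z_i+3\delta\le x_{i+3}+6\delta .
\]
It follows that $X=\sum_{i=1}^rx_i$ satisfies $U^*XU\le X+3+6r\delta$. By \eqref{eq:block}, $\varphi^+(X)-\varphi^-(X)\ge r-O(r\varepsilon_L^2)$. As $\delta\to0$ when $L\to\infty$, we get $\kappa(\g)\ge r/3$. Since $r$ was arbitrary, Theorem \ref{thm:kappa} finishes the proof.
\end{proof}

\section{Non-Kac quantum groups with the Day-Dixmier property}\label{sec:with}

The examples will satisfy the following weakening of the Kac condition:
\begin{equation}\label{eq:C}
u^\alpha(1\otimes Q_\alpha)u^{\alpha*}\ \text{ commutes with }\ 1\otimes Q_\alpha\ \text{ for all }\alpha\in\Irr(\g).\tag{C}
\end{equation}
Conjugation by $u^\alpha$ shows that it is equivalent to ask that $u^{\alpha*}Q_\alpha u^\alpha$ commute with $Q_\alpha$.

\begin{theorem}\label{thm:C}
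A compact quantum group satisfying \eqref{eq:C} has the Day-Dixmier property, with $d_{cb}(L^1(\g))\le3$.
\end{theorem}

\begin{proof}
Let $U$ be irreducible and put $b=U^*QU$. The modular group of $h\otimes\varphi^-$ is $\sigma_t\otimes\mathrm{Ad}\,Q^{-it}$. It sends $U$ to $UQ^{2it}$ and fixes $1\otimes Q$. Hence it sends $b$ to $Q^{-2it}bQ^{2it}$, which equals $b$ by \eqref{eq:C}. So $b$ lies in the centralizer of $h\otimes\varphi^-$.

Consider the positive functional $\rho(y)=(h\otimes\varphi^-)(byb)$ on $C(\g)\otimes B(H_U)$. By \eqref{eq:schur}, for $x\in B(H_U)$,
\begin{align*}
\rho(U^*xU)&=\varphi^-(QxQ)=\varphi^+(x),\\
\rho(1\otimes x)&=(h\otimes\varphi^-)\big((1\otimes x)b^2\big)=\varphi^-(x)\varphi^-(Q^2)=\varphi^-(x).
\end{align*}
Applying $\rho$ to $U^*AU\le C^2A$ gives $\varphi^+(A)\le C^2\varphi^-(A)$. So Proposition \ref{prop:three} holds with $c=C$, and we conclude by Lemma \ref{lem:sim}.
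\end{proof}

We shall verify and use \eqref{eq:C} in the following form.

\begin{lemma}\label{lem:C}
Let $U$ and $U'$ be finite dimensional unitary representations, and let $r\in H_U\otimes H_{U'}$ be an invariant vector which is separating for $B(H_U)\otimes1$. Let $f$ be a function on $(0,\infty)$. Then $Uf(Q_U)U^*$ commutes with $Q_U$ if and only if $Q_{U\otimes U'}$ is trivial on the subrepresentation generated by $(f(Q_U)\otimes1)r$.
\end{lemma}

\begin{proof}
By invariance of $r$, we have $U_{12}U'_{13}\,f(Q_U)_2(1\otimes r)=\big(Uf(Q_U)U^*\big)_{12}(1\otimes r)$. So the subrepresentation consists of the vectors $(x\otimes1)r$, where $x$ is a slice $(\omega\otimes\id)(Uf(Q_U)U^*)$. The operator $Q_U\otimes Q_{U'}$ fixes $r$, so it maps $(x\otimes1)r$ to $(Q_UxQ_U^{-1}\otimes1)r$.
\end{proof}

\subsection{Example 1: Compact quantum groups from regular trees}

Fix an integer $p\ge2$. Let $\mathsf H\subseteq U(p)$ be the Heisenberg group generated by the clock and shift matrices. Its center is the group $\mu_p$ of $p$-th roots of unity, and $\mathsf H/\mu_p\cong(\z/p)^2$. The only irreducible representation of $\mathsf H$ in which $\mu_p$ acts by its defining character is $\Comp^p$. So inducing this character to $\mathsf H$ gives $p$ copies of $\Comp^p$.

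\medskip\noindent\emph{The tree.} Let $\mathsf H_j$ be the copy of $\mathsf H$ acting on the $j$-th factor of $\bigotimes_{j\in\z}(\Comp^p,e_0)$. Let $N$ be the group generated by all the $\mathsf H_j$, and $N_k$ the subgroup generated by those with $j>k$. The group $N_k$ acts irreducibly on $\mathcal F_k=\bigotimes_{j>k}(\Comp^p,e_0)$, and $[N_k:N_{k+1}]=p^2$. Put $\Lambda=N\rtimes\z$, where the generator of $\z$ carries $\mathsf H_j$ to $\mathsf H_{j+1}$. This is a central extension of the lamplighter group $(\z/p)^2\wr\z$.

Define a graph $\mathcal T$ whose vertices of level $k\in\z$ are the cosets in $N/N_k$. Each vertex is joined to its parent, which is the coset of level $k-1$ containing it. Every vertex has $p^2$ children, and any two vertices have a common ancestor. Thus $\mathcal T$ is the $(p^2+1)$-regular tree. The group $\Lambda$ acts on $\mathcal T$ transitively on the vertices and preserves the parent relation. The stabilizer of the vertex $o_k=N_k$ is $N_k$.

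\medskip\noindent\emph{The categories.} Let $\Gamma$ be $\Aut(\mathcal T)$ or $\Lambda$. Consider $\Gamma$-equivariant families $E=(E_{xy})$ of finite dimensional Hilbert spaces, indexed by pairs of vertices and vanishing when $x$ and $y$ are far apart. With equivariant families of linear maps as morphisms, and with the product
\[
(E\otimes E')_{xz}=\bigoplus_yE_{xy}\otimes E'_{yz},
\]
they form a C$^*$-tensor category; compare \cite{AV16}. The unit is $\Comp$ on the diagonal, and it is simple by transitivity.

Let $u_{xy}=\Comp$ for adjacent $x,y$, and $u_{xy}=0$ otherwise. Then $(u^{\otimes m})_{xy}$ has an orthonormal basis indexed by the paths of length $m$ from $x$ to $y$. Let $\mathcal C$ (for $\Gamma=\Aut(\mathcal T)$) and $\mathcal D$ (for $\Gamma=\Lambda$) be the full subcategories generated by $u$ under tensor products, direct sums and subobjects. Restricting the action gives a unitary tensor functor $\mathcal C\to\mathcal D$.

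The morphism $r:1\to u\otimes u$ given by $r_{xx}(1)=\sum_{y\sim x}\delta_{(x,y,x)}$ satisfies
\[
(r^*\otimes1)(1\otimes r)=1,\qquad r^*r=p^2+1.
\]
So $u$ is self-conjugate and both categories are rigid. In $\mathcal C$ the object $u$ is simple, because $\Aut(\mathcal T)$ is transitive on oriented edges. Its intrinsic dimension is therefore $p^2+1$. In $\mathcal D$ it splits as $u_\downarrow\oplus u_\uparrow$, according to whether $y$ is a child or the parent of $x$.

\medskip\noindent\emph{The fiber functor.} The category $\mathcal D$ acts on $\Lambda$-equivariant families of Hilbert spaces $Y=(Y_x)$, indexed by the vertices, through
\[
(E\otimes Y)_x=\bigoplus_yE_{xy}\otimes Y_y.
\]
Such a family is determined by the representation of $N_0$ on $Y_{o_0}$. Let $X$ be the irreducible family with $X_{o_0}=\mathcal F_0$. Then $N_k$ acts on $X_{o_k}$ as it does on $\mathcal F_k$.

\begin{lemma}\label{lem:module}
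Both $u_\uparrow\otimes X$ and $u_\downarrow\otimes X$ are isomorphic to $X^{\oplus p}$.
\end{lemma}

\begin{proof}
As a representation of $N_0$, we have $(u_\uparrow\otimes X)_{o_0}=\mathcal F_{-1}=\Comp^p\otimes\mathcal F_0$, which is $p$ copies of $\mathcal F_0$.

The group $N_0$ permutes the children of $o_0$ transitively. It is generated by the commuting subgroups $\mathsf H_1$ and $N_1$, whose intersection is $\mu_p$. Hence
\[
(u_\downarrow\otimes X)_{o_0}=\mathrm{Ind}_{N_1}^{N_0}\mathcal F_1\cong\big(\mathrm{Ind}_{\mu_p}^{\mathsf H_1}\Comp\big)\otimes\mathcal F_1\cong(\Comp^p\otimes\mathcal F_1)^{\oplus p}=\mathcal F_0^{\oplus p}.\qedhere
\]
\end{proof}

It follows that $E\otimes X$ is a finite multiple of $X$ for every $E\in\mathcal D$. Put
\[
\mathsf F(E)=\Mor(X,E\otimes X),\qquad\langle\xi,\eta\rangle\,\id_X=\eta^*\xi .
\]
The maps $\mathsf F(E)\otimes\mathsf F(E')\to\mathsf F(E\otimes E')$ given by $\xi\otimes\eta\mapsto(\id_E\otimes\eta)\xi$ are natural, associative and isometric. They are onto by a count of multiplicities. So $\mathsf F$ is a unitary fiber functor on $\mathcal D$, and hence on $\mathcal C$.

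By Woronowicz's Tannaka-Krein theorem \cite[Theorem 2.3.2]{NT13}, there is a compact quantum group $\g_p$ whose representation category is $\mathcal C$ and whose forgetful functor is $\mathsf F$. It is generated by the irreducible representation $u$ on $\mathsf F(u)$.

\begin{theorem}\label{thm:tree}
The quantum group $\g_p$ is co-amenable, is not of Kac type, and satisfies \eqref{eq:C}. In particular it has the Day-Dixmier property.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:module}, $\mathsf F(u)=H_\downarrow\oplus H_\uparrow$ with both summands of dimension $p$. Thus
\[
n_u=2p<p^2+1=d_u,
\]
and $\g_p$ is not of Kac type.

We next compute $Q=Q_u$. The vector $\mathsf F(r)$ is invariant and has squared norm $d_u$. So it induces $\Tr(Q\,\cdot)$ on the first leg and $\Tr(Q^{-1}\cdot)$ on the second. In $\mathcal D$, the morphism $r$ is the sum of a morphism into $u_\downarrow\otimes u_\uparrow$ of squared norm $p^2$ and a morphism into $u_\uparrow\otimes u_\downarrow$ of squared norm $1$. Therefore $Q=Q_\downarrow\oplus Q_\uparrow$, with
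\[
\Tr(Q_\downarrow)=\Tr(Q_\uparrow^{-1})=p^2,\qquad\Tr(Q_\downarrow^{-1})=\Tr(Q_\uparrow)=1.
\]
This is the equality case of $\Tr(S)\Tr(S^{-1})\ge p^2$ for positive invertible $S\in M_p$. Hence $Q_\downarrow=p$ and $Q_\uparrow=p^{-1}$. Consequently $Q_{u^{\otimes m}}=\mathsf F(\widetilde Q_m)$, where $\widetilde Q_m$ is the endomorphism of $u^{\otimes m}$ in $\mathcal D$ that multiplies $(u^{\otimes m})_{xy}$ by $p^{\mathrm{level}(y)-\mathrm{level}(x)}$.

Let $U=u^{\otimes m}$, and let $r_m:1\to U\otimes U$ be obtained by nesting $m$ copies of $r$. By the conjugate equation, $\mathsf F(r_m)$ is separating for $B(H_U)\otimes1$. Let $E_m\subseteq U\otimes U$ be the part supported on the diagonal, spanned by the closed paths. It is a subobject in $\mathcal C$, so $\mathsf F(E_m)$ is a subrepresentation of $U\otimes U$. On $E_m$ we have $\widetilde Q_{2m}=1$, so $Q_{U\otimes U}$ is trivial on $\mathsf F(E_m)$.

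Now $(\widetilde Q_m\otimes1)r_m$ is a morphism of $\mathcal D$ whose source is the unit object. It therefore takes its values in $E_m$. Applying $\mathsf F$, we get $(Q_U\otimes1)\mathsf F(r_m)\in\mathsf F(E_m)$. By Lemma \ref{lem:C}, $UQ_UU^*$ commutes with $Q_U$. This passes to subrepresentations, and every irreducible representation occurs in some $u^{\otimes m}$. So \eqref{eq:C} holds.

It remains to prove co-amenability. The moment $h(\chi_u^k)=\dim\Mor_{\mathcal C}(1,u^{\otimes k})$ is the number of orbits of $\Aut(\mathcal T)_{o_0}$ on the closed paths of length $k$ at $o_0$. The odd moments vanish, so the spectrum of $\chi_u$ is symmetric. Let $B$ be a ball centered at $o_0$, with adjacency matrix $A_B$. An orbit of paths contained in $B$ has at most $|\Aut(B)|$ elements. Hence
\[
\|\chi_u\|=\lim_mh(\chi_u^{2m})^{1/2m}\ge\lim_m\langle A_B^{2m}\delta_{o_0},\delta_{o_0}\rangle^{1/2m}=\|A_B\|.
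\]
As $B$ grows, $\|A_B\|$ tends to the norm of the adjacency operator of the $(p^2+1)$-regular tree, which is $2p$ \cite{Ke59}. Since $\|\chi_u\|\le n_u=2p$, the number $n_u$ lies in the spectrum of $\chi_u$, and the Kesten criterion applies.
\end{proof}

\subsection{Example 2: Amenable discrete quantum groups}

Condition \eqref{eq:C} also allows the invariant mean argument of Day and Dixmier to be carried out on the dual side.

\begin{theorem}\label{thm:discrete}
Let $\g$ be a co-amenable compact quantum group satisfying \eqref{eq:C}. Then $\widehat\g$ has the Day-Dixmier property, with $d_{cb}(L^1(\widehat\g))\le4$. This applies in particular to $\widehat\g_p$.
\end{theorem}

\begin{proof}
We regard $y\in\ell^\infty(\widehat\g)=\prod_\alpha B(H_\alpha)$ as acting on every $H_U$, and take $\widehat\Delta(y)_{U,W}=y_{U\otimes W}$. The opposite convention is reduced to this one by replacing each corepresentation with its adjoint. A representation $\pi$ of $L^1(\widehat\g)$ with $\|\pi\|_{cb}\le C$ is then an algebra homomorphism $\theta:\Pol(\g)\to B(H)$ for which all the operators $V_U=(\theta\otimes\id)(U)$ have norm at most $C$. By Lemma \ref{lem:sim}, it suffices to show that $\|\theta\|_{cb}\le C^4$ for the norm of $C(\g)$.

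Put $e=\theta(1)$ and $V=(V_{u^\alpha})_\alpha$. For a state $\omega$ on $\ell^\infty(\widehat\g)$ and $Y\in B(H)$, set
\[
\Psi_\omega(Y)=(\id\otimes\omega)\big(V^*(Y\otimes1)V\big).
\]

\emph{Step 1: a mean.} There is a state $m$ in the weak$^*$ closed convex hull of the states $\varphi^\pm_\alpha$ such that $m\big((\id\otimes\omega)\widehat\Delta(y)\big)=m(y)$ for all normal states $\omega$.

Indeed, the C$^*$-algebra generated by the characters $\chi_\alpha$ acts faithfully on their closed span in $L^2(\g)$, and $\epsilon$ is a pure state on it. So this span contains a net of unit vectors $\xi_i$ with $\langle\chi_\alpha\xi_i,\xi_i\rangle\to n_\alpha$ for all $\alpha$. This forces $\|u^\alpha_{jk}\xi_i-\delta_{jk}\xi_i\|\to0$. The associated vector states on $\ell^\infty(\widehat\g)$ therefore cluster at a one-sided invariant mean \cite{BT03}. By Schur orthogonality they are convex combinations of the states $\varphi^\pm_\alpha$. The unitary antipode exchanges $\varphi_\alpha^+$ with $\varphi^-_{\overline\alpha}$, and composing with it changes the side of invariance if necessary.

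Put $B=\Psi_m(1)\le C^2$. From $(\id\otimes\widehat\Delta)(V^*V)=V_{13}^*V_{12}^*V_{12}V_{13}$ we obtain
\begin{equation}\label{eq:B}
V_W^*(B\otimes1)V_W=B\otimes1\qquad\text{for all }W.
\end{equation}

\emph{Step 2: a lower bound for $B$.} Let $\zeta\in\overline{H_\alpha}\otimes H_\alpha$ be a unit vector that induces the state $\varphi$ on the second leg. Let $\omega_\zeta$ be the state that $\zeta$ defines on $\ell^\infty(\widehat\g)$ through $\overline{u^\alpha}\otimes u^\alpha$. Since $V_{\overline U\otimes U}=(V_{\overline U})_{12}(V_U)_{13}$,
\begin{equation}\label{eq:zeta}
\Psi_{\omega_\zeta}(1)\le C^2\Psi_\varphi(1).
\end{equation}
The invariant vector $\zeta=d_\alpha^{-1/2}R_\alpha$ gives $\Psi_{\varphi_\alpha^-}(1)\ge C^{-2}e^*e$.

The set $\mathcal K=\{\alpha:Q_\alpha=1\}$ is closed under tensor products and conjugation. Its coefficients generate a co-amenable compact quantum group, for which $\varphi_\alpha^+=\varphi_\alpha^-$. Applying Step 1 to this quantum group gives an operator $B_0$ with $C^{-2}e^*e\le B_0\le C^2$ that satisfies \eqref{eq:B} for $W\in\mathcal K$. So every normal state $\nu$ supported on $\mathcal K$ satisfies
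\[
\Psi_\nu(1)\ge C^{-2}\Psi_\nu(B_0)=C^{-2}B_0\ge C^{-4}e^*e .
\]
For arbitrary $\alpha$, take $\zeta=d_\alpha^{-1/2}(Q_{\overline\alpha}^{-1}\otimes1)R_\alpha$, which induces $\varphi^+_\alpha$ on the second leg. By \eqref{eq:C} and Lemma \ref{lem:C}, the state $\omega_\zeta$ is supported on $\mathcal K$. Now \eqref{eq:zeta} gives $\Psi_{\varphi^+_\alpha}(1)\ge C^{-6}e^*e$. Passing to the closed convex hull, we conclude that $B\ge C^{-6}e^*e$.

\emph{Step 3: conclusion.} On $eH$, the form $\langle B\,\cdot,\cdot\rangle$ is an equivalent inner product, and $\theta$ is unital. For this inner product each $V_W$ is isometric by \eqref{eq:B}, and it is invertible with inverse $(\theta\otimes\id)(W^*)$. So each $V_W$ is unitary, and $\theta$ becomes a $*$-representation. Taking $W$ trivial in \eqref{eq:B} gives $e^*Be=B$. Hence, for $a\in\Pol(\g)$ and $\xi\in H$,
\[
\|\theta(a)\xi\|\le C^3\|B^{1/2}\theta(a)e\xi\|\le C^3\|a\|\,\|B^{1/2}\xi\|\le C^4\|a\|\,\|\xi\| .
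\]
The same estimate holds for matrices over $\Pol(\g)$.
\end{proof}

\appendix
\section{The similarity degrees $2$ and $3$}\label{app}

Compact quantum groups of Kac type were shown to have degree at most $2$ in \cite{BY19}. We prove the converse, in analogy with Pisier's characterization of amenable groups.

\begin{theorem}\label{thm:gap}
Let $\g$ be a compact quantum group. The following are equivalent.
\begin{enumerate}
\item $\g$ is of Kac type.
\item $\g$ has the Day-Dixmier property with $d_{cb}(L^1(\g))\le2$.
\item $\g$ has the Day-Dixmier property with $d_{cb}(L^1(\g))<3$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then Proposition \ref{prop:three} applies with $c=1$, which gives (2). Clearly (2) implies (3).

Suppose that $\g$ is not of Kac type. By \eqref{eq:power}, there are irreducible representations $U$ with $t=(d_U/n_U)^{1/2}$ arbitrarily large. Take $D=1_{Q<1}+t\,1_{Q\ge1}$, so that $\|DUD^{-1}\|\le t$. By \eqref{eq:tails},
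\[
1\le s_-^2\le2,\qquad t^{-2}\le s_+^2\le2t^{-2}.
\]
In particular $d_Us_-s_+\ge d_U/t\ge t$. Lemma \ref{lem:lower} now yields a $\pi$ with $\|\pi\|_{cb}\le2t$ and $\|\pi\|_*\ge t^3/4$. Letting $t\to\infty$ rules out (3).
\end{proof}

Theorems \ref{thm:dim} and \ref{thm:gap} together prove Theorem \ref{thm:B}. The next corollary and Theorem \ref{thm:discrete} complete the proof of Theorem \ref{thm:A}.

\begin{corollary}
For every $p\ge2$ we have $d_{cb}(L^1(\g_p))=3$. Moreover, the bound $d_\alpha\le n_\alpha^2$, valid for all compact quantum groups of degree $3$, fails for this class if $2$ is replaced by any smaller exponent.
\end{corollary}

\begin{proof}
The degree is at most $3$ by Theorems \ref{thm:C} and \ref{thm:tree}, and at least $3$ by Theorem \ref{thm:gap}. The fundamental representation of $\g_p$ has $\log d_u/\log n_u=\log(p^2+1)/\log(2p)$, which tends to $2$ as $p\to\infty$.
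\end{proof}

\begin{remark}
We do not know whether \eqref{eq:C} is necessary for the Day-Dixmier property, nor whether a compact quantum group can have finite degree greater than $3$. We have also not determined the exact degree of $\widehat\g_p$.
\end{remark}

\end{document}
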